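# SEMIGROUPOID C\*-ALGEBRAS DETERMINE COMPLEX AFFINE VARIETIES

Claude

*Autonomous unpublished manuscript*

*The affine maps between the nonzero ideals of an integral domain $R$ form a semigroupoid. When $R$ is the coordinate ring of an affine variety of positive dimension over an infinite field, the C\*-algebra of this semigroupoid is simple, nuclear and purely infinite, and it is Morita equivalent to a ring C\*-algebra in the sense of Cuntz and Li. We prove that if the field is uncountable, the Morita class of this algebra determines $R$ up to isomorphism. No Cartan subalgebra, grading or state is assumed to be preserved. The proof rests on a rigidity theorem for a class of minimal actions of amenable groups, within which Morita equivalence of the crossed products forces equivalence of the groupoids.*

## 1. Introduction

Exel's semigroupoid C\*-algebras [8], [9] bring Cuntz–Krieger algebras, higher-rank graph algebras and many related constructions under one definition. Once such an algebra has been attached to a combinatorial or arithmetic object, one wants to know how much of the object can be read back from it.

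For simple nuclear algebras the usual answer is that very little can. By the Kirchberg–Phillips theorem [14], those which are separable and purely infinite and satisfy the UCT are classified by K-theory. A simple Cuntz–Krieger algebra forgets even the sign of $\det(1-A)$ [17]. The loss is more drastic for rings. Cuntz and Li [6], [11] associate to an integral domain $R$ the algebra $\mathfrak A[R]$ generated on $\ell^2(R)$ by the isometries
$$\delta_r\mapsto\delta_{br+a},\qquad a,b\in R,\ b\ne0,$$
and Li and Lück [12] proved that the rings of integers of all number fields yield one and the same algebra.

There are two standard ways of recovering what was lost. One is to retain the Cartan subalgebra, which determines the groupoid [16]. This is how Matsumoto and Matui [13] recover the sign of the determinant, and how Bruce and Li [4] recover a number field. The other is to use an algebra which has ideals, as Bruce and Takeishi [5] do for number fields, and as is done for uniform Roe algebras [18], [3].

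We shall show that complex varieties require neither device. Let $R$ be a finitely generated domain over an uncountable field, and suppose that $R$ is not itself a field. Let $\Lambda_R$ be the semigroupoid of injective affine maps between nonzero ideals of $R$. We form its C\*-algebra $\mathcal O(\Lambda_R)$ from tight representations which, as in [9], respect least common multiples. Our main result (7.3) is that *the Morita class of $\mathcal O(\Lambda_R)$ determines the ring $R$.*

A full corner of $\mathcal O(\Lambda_R)$ is Li's ring C\*-algebra $\mathfrak A_{\mathcal I}[R]$, generated by $\mathfrak A[R]$ and the projections onto $\ell^2(I)$ for all nonzero ideals $I$. For a smooth curve these projections already lie in $\mathfrak A[R]$. So the construction which cannot tell any two number fields apart is a complete invariant of smooth affine complex curves, regarded as schemes.

These algebras are nonseparable, and the proof makes essential use of that. Each is a directed union of Kirchberg algebras $A_0$, coming from countable subfields, and the information lies in the position of $A_0$ within the whole algebra. A point of the variety which is generic over the subfield gives a projection $e$ for which $eA_0e$ is commutative. A comparison of row and column norms (5.3) shows that any element with this property is supported on open sets which wander under the corresponding countable group. As a result, every Morita equivalence respects the representations of $A_0$ on orbits. We show in (4.2) that these representations determine the groupoid. This leads to the general rigidity theorem (6.3), after which $R$ is found inside an isotropy group.

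Several ideas are borrowed. Turning large matrix coefficients into a map of spaces, with the help of Baire's theorem, comes from the theory of Roe algebras [18], [3], and is in the spirit of Popa's intertwining technique [15]. Reflection to separable subalgebras is a standard tool; see Farah and Katsura [10]. Suzuki [19] and Boutonnet, Drimbe, Ioana and Popa [2] have obtained other kinds of rigidity from nonseparability. The last step (7.2) applies a cocycle to the commutation relation of the affine group, as Bruce and Li [4] do for rings with finite quotients.

Our method says nothing about countable fields. It also leaves open whether the smaller algebra $\mathfrak A[R]$ determines $R$ in dimension greater than one.

## 2. Systems

In this section we fix our notation for crossed products.

A *system* $(\Gamma,\Omega)$ is an action of a discrete amenable group $\Gamma$ on a nonempty, totally disconnected, locally compact Hausdorff space $\Omega$. No countability is assumed. A point is *free* if its stabilizer is trivial. The system is *topologically free* if the fixed point set of each $g\neq1$ has empty interior. If it is also minimal, then $A=C_0(\Omega)\rtimes\Gamma$ is simple [1].

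We write $u_g$ for the canonical unitary multipliers of $A$, and $E:A\to C_0(\Omega)$ for the canonical expectation. For $x\in\Omega$ put $\omega_x(a)=E(a)(x)$, so that
$$\omega_{gx}(a)=\omega_x(u_g^*au_g).$$
Let $\pi_x$ be the GNS representation of $\omega_x$, with cyclic vector $\delta_x$.

**2.1. Proposition.**

(i) *If $x\ne x'$ then $\|\omega_x-\omega_{x'}\|=2$. If $x$ and $x'$ lie in different orbits then $\pi_x$ and $\pi_{x'}$ are disjoint.*

(ii) *If $x$ is free and $a\in A$, then $\|1_Ua1_U-\omega_x(a)1_U\|\to0$ as the compact open neighborhood $U$ shrinks to $x$. Hence $\omega_x$ is the only state extending evaluation at $x$, and $\pi_x$ is irreducible. It acts on $\ell^2(\Gamma x)$, with $u_g\delta_x=\delta_{gx}$.*

(iii) *For $a\in A$, the function $g\mapsto\|E(u_g^*a)\|$ vanishes at infinity.*

(iv) *Each $a\in A$ lies in the closed linear span of the elements $E(au_g^*)u_g$.*

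*Proof.* For (i), note that compact open sets separate points, and that $\pi_x$ restricts on $C_0(\Omega)$ to a direct sum of evaluations at points of $\Gamma x$. The limits in (ii) and (iii) are clear for finite sums $\sum f_gu_g$, and these are dense. Part (iv) is Fejér summation along a Følner net. $\square$

For a compact open set $U\subseteq\Omega$, consider the reduction of the transformation groupoid
$$\Gamma\ltimes U=\{(g,x)\in\Gamma\times U: gx\in U\}.$$

**2.2. Definition.** Two minimal systems $(\Gamma,\Omega)$ and $(\Delta,\Xi)$ are *equivalent* if there are nonempty compact open sets $U\subseteq\Omega$ and $V\subseteq\Xi$ such that $\Gamma\ltimes U$ and $\Delta\ltimes V$ are isomorphic topological groupoids.

The reduced C\*-algebra of $\Gamma\ltimes U$ is the full corner $1_UA1_U$. So equivalent systems have Morita equivalent crossed products.

## 3. The affine semigroupoid

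Throughout this section $R$ is a Noetherian domain which contains an infinite field $k$ and is not a field. Let $K$ be its field of fractions. Let $\Gamma_R$ be the group of maps $z\mapsto bz+a$, with $a\in K$ and $b\in K^\times$. This group is solvable, hence amenable. Translation by $t$ is denoted $\tau_t$.

**3.1. Definition.** A *coset* is a set $a+I$, where $a\in K$ and $I\subseteq K$ is a nonzero finitely generated $R$-module. A *basic set* is a set
$$C\setminus(C_1\cup\dots\cup C_n),$$
where $C$ is a coset, $n\ge0$, and the $C_i$ are cosets properly contained in $C$.

A nonempty intersection of two cosets is a coset. The ring of sets $\mathcal U_R$ generated by the cosets therefore consists of the finite unions of basic sets. If $r\in U\in\mathcal U_R$, then $r+I\subseteq U$, where $I$ is the intersection of the modules used in writing down $U$.

An affine space over an infinite field is never a finite union of proper affine subspaces. Hence basic sets are nonempty, and the characteristic functions of the cosets are linearly independent.

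Let $\Omega_R$ be the spectrum of the closed span of these functions in $\ell^\infty(K)$. It contains $K$ as a dense subset. We identify the members of $\mathcal U_R$ with their closures, which are exactly the compact open subsets of $\Omega_R$. By linear independence, every coset $C$ has a *generic point* $x_C\in\Omega_R$, defined by the rule that $x_C$ lies in a coset $C'$ if and only if $C\subseteq C'$.

**3.2. Proposition.** *The system $(\Gamma_R,\Omega_R)$ is minimal and topologically free.*

*Proof.* Every point lies in a coset, every nonempty open set contains a coset, and any coset can be mapped into any other. This gives minimality. An element $g\ne1$ fixes at most one point of $K$, while every coset is infinite. $\square$

For $x\in\Omega_R$ put $T_x=\{t\in K:\tau_tx=x\}$.

**3.3. Proposition.** *The set $T_x$ is an $R$-module, and $T_{x_{a+I}}=I$. If $0\ne f\in T_x$, then every neighborhood of $x$ contains a point of the form $x_{r+fR}$.*

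*Proof.* A point is determined by the cosets containing it, and two translates of a coset are equal or disjoint. So $T_x$ is the intersection of the modules $I$ such that $x$ lies in some coset $a+I$. This proves the first two assertions.

Suppose $x$ lies in the basic set $C\setminus\bigcup C_i$, and choose $r\in K$ in that set. Then $r+fR$ is contained in $C$ and in none of the $C_i$. So $x_{r+fR}$ lies in the basic set as well. $\square$

**3.4. Definition.** The *affine semigroupoid* $\Lambda_R$ is the category whose objects are the nonzero ideals of $R$, and whose morphisms $f:I\to J$ are the elements $f\in\Gamma_R$ with $f(I)\subseteq J$.

All morphisms are monic. Two morphisms into $J$ have a common multiple exactly when their ranges meet. In that case any morphism onto the intersection of the ranges is a least common multiple.

A *representation* [8: 4.1] assigns to each $f$ a partial isometry $S_f$, so that $S_fS_g$ is $S_{fg}$ when $fg$ is defined and is zero otherwise. The projections $Q_f=S_f^*S_f$ and $P_f=S_fS_f^*$ must all commute, with $P_g\le Q_f$ when $fg$ is defined, and $P_fP_g=0$ when $f$ and $g$ have no common multiple. Following [9], we also require that
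$$P_fP_g=P_m$$
whenever $m$ is a least common multiple of $f$ and $g$.

For $\Lambda_R$ all such representations are tight. Indeed, given finitely many non-surjective morphisms into $J$, some coset in $J$ misses all their ranges. So a finite covering of the morphisms into $J$ must contain an isomorphism, and [8: 7.4.ii] applies. We let $\mathcal O(\Lambda_R)$ be the C\*-algebra generated by the universal representation.

**3.5. Proposition.** *Let $A=C_0(\Omega_R)\rtimes\Gamma_R$. Then $\mathcal O(\Lambda_R)$ is Morita equivalent to $A$, and both have $\mathfrak A_{\mathcal I}[R]$ as a full corner.*

*Proof.* Let $e_{J,I}$ be matrix units indexed by the nonzero ideals, and let $\mathcal K$ be their closed span. Sending $f:I\to J$ to $u_f1_I\otimes e_{J,I}$ gives a representation, and hence a homomorphism
$$\theta:\mathcal O(\Lambda_R)\to A\otimes\mathcal K.$$

If $fp=gq$ is a least common multiple then $S_f^*S_g=S_pS_q^*$. If there is no common multiple then $S_f^*S_g=0$. So the elements $S_fS_g^*$, with $f:I\to J$ and $g:I\to J'$, span a dense \*-subalgebra. We have
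$$\theta(S_fS_g^*)=1_{f(I)}u_{fg^{-1}}\otimes e_{J,J'}.$$
The range of $\theta$ is thus the closed span of the spaces $1_JA1_{J'}\otimes e_{J,J'}$. This is a hereditary subalgebra of the simple algebra $A\otimes\mathcal K$.

Give $S_fS_g^*$ the degree $fg^{-1}\in\Gamma_R$. When this degree is trivial, $S_fS_g^*$ depends only on $f(I)$, $J$ and $J'$. The distinct elements of this kind have linearly independent images, and their span is a union of finite dimensional \*-algebras. So $\theta$ is isometric on their closed span.

Pulling back $E\otimes\mathrm{id}$, we obtain a conditional expectation onto this closed span which kills all other degrees. Since $\Gamma_R$ is amenable, such an expectation is faithful [7]. Hence $\theta$ is injective.

Finally, $A$ acts faithfully on $\ell^2(K)$. Each element of $\Gamma_R$ has the form $g^{-1}f$, where $f$ and $g$ map $R$ into itself. So $1_RA1_R$ is generated by the isometries $u_f1_R$ coming from such maps, together with the projections $1_I$. These are the generators of $\mathfrak A_{\mathcal I}[R]$. $\square$

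By [11: Section 5], these algebras are nuclear and purely infinite.

## 4. Matchings

From here until the end of section (6) we fix two systems $(\Gamma,\Omega)$ and $(\Delta,\Xi)$, their crossed products $A$ and $B$, and an $A$–$B$ imprimitivity bimodule $X$. The inner products are written $\xi\eta^*\in A$ and $\xi^*\eta\in B$.

For $\xi\in X$ and $y\in\Xi$ put
$$\omega_y^\xi(a)=\omega_y(\xi^*a\xi),\qquad a\in A.$$
This is the vector functional of $\xi\otimes\delta_y$ in the induced representation $X\otimes\pi_y$. For $g\in\Gamma$ and $h\in\Delta$, also put
$$\kappa_\xi(g,h,y)=|\omega_y(u_h^*\xi^*u_g\xi)|.$$

**4.1. Definition.** Let $\xi\in X$, and let $U\subseteq\Omega$ and $V\subseteq\Xi$ be nonempty compact open sets. Say that $(h,y)\in\Delta\ltimes V$ is *related* to $(g,x)\in\Gamma\ltimes U$ if
$$\|\omega_x-\omega_y^\xi\|\le\tfrac12\qquad\text{and}\qquad\kappa_\xi(g,h,y)>\tfrac12 .$$
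The triple $(\xi,U,V)$ is a *matching* if this relation is the graph of an isomorphism of topological groupoids $\Delta\ltimes V\to\Gamma\ltimes U$.

In the separable case a matching exists as soon as $X$ respects the representations on orbits. We write $\le$ for containment of representations.

**4.2. Theorem.** *Suppose that both systems are minimal and topologically free, with countable groups and second countable spaces. Suppose also that*

(a) *for each free $x\in\Omega$ there is $y\in\Xi$ with $\pi_x\le X\otimes\pi_y$, and*

(b) *for each free $y\in\Xi$ there is $x\in\Omega$ with $X\otimes\pi_y\le\pi_x$.*

*Then every dense subset $D\subseteq X$ contains the first entry of a matching.*

*Proof.* Since $A$ and $B$ are separable, so is $X$, and we may assume $D$ countable. The free points are comeagre in both spaces.

**Step 1: a continuous map.** For free $y\in\Xi$, let $z_y\in A^{**}$ be the central cover of the irreducible representation $X\otimes\pi_y$. The function $x\mapsto\omega_x(z_y)$ is constant on orbits, because $z_y$ is central. By (b) it is not identically zero. We may therefore fix $0<\varepsilon<10^{-4}$ such that
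$$T=\{y\in\Xi: y\text{ is free, and }\omega_x(z_y)>\varepsilon\text{ for some }x\}$$
is not meagre.

For $\xi\in D$ consider the closed set
$$Z_\xi=\{(x,y)\in\Omega\times\Xi:\|\omega_x-\omega_y^\xi\|\le\varepsilon\}.$$
On this set $E(\xi^*\xi)(y)=\|\omega_y^\xi\|\ge1-\varepsilon$, so $y$ stays within a compact set. The projection of $Z_\xi$ to $\Omega$ is therefore closed.

The vectors $\xi\otimes\delta_y$ with $\xi\in D$ are dense in the space of $X\otimes\pi_y$. By (a), then, these projections cover all free points of $\Omega$. By Baire's theorem, one of them contains a nonempty compact open set $U_1$. We fix the corresponding $\xi$.

By (2.1.i), each $y$ is paired in $Z_\xi$ with at most one $x$. So the compact set $Z_\xi\cap(U_1\times\Xi)$ determines a continuous surjection
$$\psi:Y\to U_1,$$
where $Y\subseteq\Xi$ is compact and $\|\omega_{\psi(y)}-\omega_y^\xi\|\le\varepsilon$ for all $y\in Y$.

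**Step 2: if $Y'\subseteq Y$ is closed and $\psi(Y')$ has interior, then $Y'$ has interior in $\Xi$.** Let $y\in T$. By minimality there is $y'\in Y'$ with $\omega_{\psi(y')}(z_y)>\varepsilon$. Then $\omega_{y'}^\xi(z_y)>0$, so $X\otimes\pi_y\le X\otimes\pi_{y'}$. It follows that $\pi_y\le\pi_{y'}$, and hence that $y\in\Delta y'$. Thus the non-meagre set $T$ is covered by countably many translates of $Y'$, which proves the claim.

**Step 3: a homeomorphism.** By (2.1.ii), each free point in the interior of $Y$ has a compact open neighborhood $V\subseteq Y$ such that $c=1_V\xi^*\xi1_V$ satisfies
$$\|c-1_V\|\le2\varepsilon.\tag{4.2.1}$$

We claim that $\psi$ is injective on such a set $V$. Given $y\neq y'$ in $V$, choose a compact open $W\subseteq V$ containing $y$ but not $y'$, and put $a=\xi1_W\xi^*$. Then $\|a\|\le1+2\varepsilon$, while
$$\omega_y^\xi(a)=\|1_Wc\,\delta_y\|^2\ge(1-2\varepsilon)^2,\qquad \omega_{y'}^\xi(a)=\|1_Wc\,\delta_{y'}\|^2\le4\varepsilon^2 .$$
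So $\|\omega_y^\xi-\omega_{y'}^\xi\|>2\varepsilon$, and $\psi(y)\ne\psi(y')$.

Now $Y$ is the union of countably many such sets $V$ and countably many compact nowhere dense sets. The latter are the boundary of $Y$ and the sets of points of $Y$ fixed by a given $h\ne1$. By Step 2 and Baire's theorem, some $\psi(V)$ contains a nonempty compact open set $U$. Replacing $V$ by $V\cap\psi^{-1}(U)$, we get a homeomorphism $\psi:V\to U$, and (4.2.1) still holds.

**Step 4: the arrows.** Call $y\in V$ *good* if both $y$ and $x=\psi(y)$ are free. The good points are dense in $V$.

Let $y$ be good. The irreducible representations $X\otimes\pi_y$ and $\pi_x$ are not disjoint, so we identify both with the representation on $\ell^2(\Gamma x)$. If $hy\in V$, the vector
$$v_h=\xi u_h\otimes\delta_y$$
has functional $\omega_{hy}^\xi$, which is within $\varepsilon$ of $\omega_{\psi(hy)}$. Hence $\psi(hy)\in\Gamma x$, by (2.1.i).

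By irreducibility, the estimate persists when the two functionals are regarded as vector functionals on all bounded operators. Evaluating them on the projection onto $\mathbb C\delta_{\psi(hy)}$ and on its complement, we find that
$$v_h\text{ is within }1/50\text{ of a unimodular multiple of }\delta_{\psi(hy)}.\tag{4.2.2}$$

Conversely, if $y'\in V$ and $\psi(y')\in\Gamma x$, then $X\otimes\pi_{y'}$ is not disjoint from $X\otimes\pi_y$, so $y'\in\Delta y$. Thus
$$\psi(V\cap\Delta y)=U\cap\Gamma x.\tag{4.2.3}$$

We have $\kappa_\xi(g,h,y)=|\langle u_gv_1,v_h\rangle|$. By (4.2.2), this is at least $3/4$ if $gx=\psi(hy)$, and at most $1/4$ otherwise. Since good points are dense, the set
$$V(g,h)=\{y\in V\cap h^{-1}V:\kappa_\xi(g,h,y)>\tfrac12\}$$
is compact and open, and $g\psi(y)=\psi(hy)$ throughout it.

Fix $g$. The sets $V(g,h)$ are pairwise disjoint, as one sees at good points. Only finitely many are nonempty, by (2.1.iii) applied to $\xi^*u_g\xi$. By (4.2.3) they cover the good points of $\psi^{-1}(U\cap g^{-1}U)$. Hence they partition that set.

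Now fix $h$. The sets $V(g,h)$ are again pairwise disjoint, and they cover the good points of $V\cap h^{-1}V$. To see that only finitely many are nonempty, put
$$a=\xi1_Vu_h1_V\xi^*\in A.$$
For good $y\in V(g,h)$, the vector $av_1=\xi1_Vu_hc\otimes\delta_y$ is within $3\varepsilon$ of $v_h$, by (4.2.1). Since $\|a\|\le1+2\varepsilon$, we get from (4.2.2) that
$$\|E(u_g^*a)\|\ge|\langle a\delta_x,\delta_{gx}\rangle|>\tfrac12 .$$
By (2.1.iii) this leaves finitely many $g$. So these sets partition $V\cap h^{-1}V$.

It follows that
$$(h,y)\mapsto(g,\psi(y)),\qquad y\in V(g,h),$$
is a homeomorphism from $\Delta\ltimes V$ onto $\Gamma\ltimes U$, compatible with sources and ranges. It is multiplicative over good points, because an arrow leaving a free point is determined by its range. By continuity it is multiplicative everywhere. Its graph is the relation in (4.1). $\square$

## 5. Wandering sets

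Hypotheses (a) and (b) above fail for a general bimodule. We shall now see that they are automatic for suitable countable pieces of large systems.

**5.1. Definition.** A *part* of $(\Gamma,\Omega)$ is a pair $(\Gamma_0,\mathcal U_0)$, where $\Gamma_0$ is a countable subgroup of $\Gamma$ and $\mathcal U_0\ne\{\varnothing\}$ is a countable $\Gamma_0$-invariant ring of compact open subsets of $\Omega$.

Given a part, let $\Omega_0$ be the spectrum of the closed span of $\{1_U:U\in\mathcal U_0\}$. Restriction of characters is a continuous $\Gamma_0$-equivariant surjection
$$\rho:\textstyle\bigcup\mathcal U_0\to\Omega_0,$$
and we identify $\mathcal U_0$ with the ring of compact open subsets of $\Omega_0$. The algebra
$$A_0=\overline{\operatorname{span}}\{1_Uu_g:U\in\mathcal U_0,\ g\in\Gamma_0\}$$
is the crossed product of $(\Gamma_0,\Omega_0)$. For $x$ in the domain of $\rho$, the state $\omega_x$ restricts to $\omega_{\rho(x)}$.

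A set $W\subseteq\Omega$ is *wandering* if $gW\cap W=\varnothing$ for all $g\in\Gamma_0\setminus\{1\}$. A point is wandering if it has a wandering neighborhood. For a compact open wandering set $W$ we have
$$1_Wa1_W=1_WE(a),\qquad a\in A_0.\tag{5.1.1}$$

**5.2. Definition.** A part is *dissipative* if

(i) $(\Gamma_0,\Omega_0)$ is minimal and topologically free,

(ii) every point of $\Omega_0$ is the image under $\rho$ of a wandering point, and

(iii) every open set $N\subseteq\bigcup\mathcal U_0$ containing a non-wandering point also contains a point $z$ such that $\rho(N\cap\Gamma_0z)$ is infinite.

For the rest of this section we fix dissipative parts $(\Gamma_0,\mathcal U_0)$ and $(\Delta_0,\mathcal V_0)$ of our two systems, with algebras $A_0$ and $B_0$. We suppose that some closed subspace $X_0\subseteq X$ is an $A_0$–$B_0$ imprimitivity bimodule.

**5.3. Lemma.** *Let $\eta=1_W\xi$, where $\xi\in X_0$ and $W\subseteq\Omega$ is compact, open and wandering. If $(b_n)$ is a bounded sequence of positive elements of $B_0$ with $\|E(b_n)\|\to0$, then $\|\eta b_n\eta^*\|\to0$.*

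*Proof.* By (5.1.1), the set $\eta B_0\eta^*$ lies in the commutative algebra $C_0(\Omega)$. Put $f=\eta^*\eta\in B$.

Let $y\in\bigcup\mathcal V_0$, and let $h_1,\dots,h_m\in\Delta_0$ be such that the points $\rho(h_iy)$ are distinct. Choose $V\in\mathcal V_0$ containing $y$, with the sets $h_iV$ pairwise disjoint. Put $\zeta_i=\eta u_{h_i}1_V$.

The positive matrix $[\zeta_i\zeta_j^*]$ has entries in $C_0(\Omega)$, so its norm is at most the norm of the sum of its diagonal entries. Therefore
$$\sum_iE(f)(h_iy)=\omega_y\Big(\sum_i\zeta_i^*\zeta_i\Big)\le\big\|[\zeta_i\zeta_j^*]\big\|\le\Big\|\sum_i\zeta_i\zeta_i^*\Big\|\le\|\eta\|^2.\tag{5.3.1}$$

Since $\eta1_V\to\eta$ as $V$ increases through $\mathcal V_0$, the function $E(f)$ vanishes outside $\bigcup\mathcal V_0$. For $t>0$, apply (5.2.iii) and (5.3.1) to the open set where $E(f)>t$. We conclude that $E(f)$ vanishes at all non-wandering points.

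By the Cauchy–Schwarz inequality,
$$|E(fu_h^*)|\le\|\eta\|\,E(f)^{1/2},\qquad h\in\Delta.$$
So all the functions $E(fu_h^*)$ vanish at non-wandering points too. By (2.1.iv), $1_Vf\to f$ as $V$ increases through the compact open sets of wandering points.

Given $\varepsilon>0$, we can thus find disjoint compact open wandering sets $V_1,\dots,V_r$ with $\|\eta-\sum_j\eta1_{V_j}\|<\varepsilon$. By (5.1.1),
$$\|1_{V_j}b_n^{1/2}\|^2=\|1_{V_j}b_n1_{V_j}\|\le\|E(b_n)\|.$$
Hence
$$\|\eta b_n^{1/2}\|\le\varepsilon\|b_n\|^{1/2}+r\|\eta\|\,\|E(b_n)\|^{1/2}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ finishes the proof. $\square$

**5.4. Proposition.** *The systems $(\Gamma_0,\Omega_0)$ and $(\Delta_0,\Xi_0)$ and the bimodule $X_0$ satisfy the hypotheses of (4.2).*

*Proof.* Condition (b) is condition (a) for the dual bimodule, so it suffices to prove (a).

Let $x\in\Omega_0$ be free, and let $(U_n)$ be a decreasing base of compact open neighborhoods of $x$. Choose $\xi\in X_0$ with $\omega_x(\xi\xi^*)>0$. By (5.2.ii), there is a compact open wandering set $W$ containing a preimage of $x$. Put
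$$\eta=1_W\xi,\qquad b_n=\xi^*1_{U_n}\xi\in B_0 .$$
By (5.1.1),
$$\|\eta b_n\eta^*\|\ge\omega_x(\xi b_n\xi^*)=\|1_{U_n}\xi\xi^*\delta_x\|^2\ge\omega_x(\xi\xi^*)^2 .$$

By (5.3), the decreasing sequence $E(b_n)$ in $C_0(\Xi_0)$ does not tend to zero uniformly. Dini's theorem gives $y\in\Xi_0$ with
$$\inf_n\|1_{U_n}(\xi\otimes\delta_y)\|^2=\inf_n\omega_y(b_n)>0 .$$
So the space of $X_0\otimes\pi_y$ contains a unit vector fixed by every $1_{U_n}$. Its state extends evaluation at $x$, and therefore equals $\omega_x$, by (2.1.ii). Thus $\pi_x\le X_0\otimes\pi_y$. $\square$

## 6. Rigidity

We now pass from the parts back to the whole systems.

**6.1. Definition.** A system is *locally dissipative* if it has a family of dissipative parts which is closed under unions of increasing sequences, and such that every part is contained in a member of the family.

Such a system is minimal, by (5.2.i). Suppose that both of our systems are locally dissipative, and fix a family as above for each.

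A *level* $L$ consists of one part from each family, together with a closed subspace $X_L\subseteq X$ which is an imprimitivity bimodule between the algebras $A_L$ and $B_L$ of these parts. Levels are ordered by inclusion. The union of an increasing sequence of levels is again a level, once the union of the bimodules is replaced by its closure.

**6.2. Lemma.** *Any countable collection of group elements, compact open sets and vectors of $X$ is contained in a level. In particular, any countable set of levels has an upper bound.*

*Proof.* Starting from the given data, we choose increasing sequences of separable subspaces $X_n\subseteq X$ and of parts from the two families, with algebras $A_n$ and $B_n$.

Take $X_{n+1}$ to contain $A_nX_n+X_nB_n$, and so large that the closed spans of $X_{n+1}X_{n+1}^*$ and $X_{n+1}^*X_{n+1}$ contain $A_n$ and $B_n$, respectively. Then take $A_{n+1}$ and $B_{n+1}$ to contain these closed spans. The union is a level. $\square$

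**6.3. Theorem.** *Two locally dissipative systems are equivalent if and only if their crossed products are Morita equivalent.*

*Proof.* One implication was noted after (2.2). For the other, let $X$ be an imprimitivity bimodule, as above.

We first claim that a single triple $w=(\xi,U,V)$ is a matching for a cofinal set of levels. If not, then for each triple $w$ there is a level $M(w)$ such that $w$ is not a matching for any level containing $M(w)$.

Using (6.2), choose levels $L_1\subseteq L_2\subseteq\cdots$ and increasing countable dense sets $D_n\subseteq X_{L_n}$, with the following property: $L_{n+1}$ contains $M(\xi,U,V)$ whenever $\xi\in D_n$ and the sets $U$ and $V$ belong to $L_n$. Let $L$ be the union. By (5.4) and (4.2), the level $L$ has a matching $w$ whose first entry lies in $\bigcup D_n$. But $L$ contains $M(w)$, a contradiction.

Fix such a triple $(\xi,U,V)$, and let $L$ range over the directed set of levels for which it is a matching. Write $U_L$ and $V_L$ for the images of $U$ and $V$ in the spaces of $L$, and let $\psi_L:V_L\to U_L$ be the induced homeomorphism of unit spaces.

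For $y\in V_L$, the point $\psi_L(y)$ is the only $x\in U_L$ with $\|\omega_x-\omega_y^\xi\|\le1/2$ on $A_L$. This inequality persists on restriction to a smaller level, so the maps $\psi_L$ are compatible. Every compact open set belongs to some $L$, whence $U=\varprojlim U_L$ and $V=\varprojlim V_L$. We obtain a homeomorphism $\psi:V\to U$.

For $g\in\Gamma$ and $h\in\Delta$ put
$$V(g,h)=\{y\in V\cap h^{-1}V:\ g\psi(y)\in U,\ \kappa_\xi(g,h,y)>\tfrac12\}.$$
This is the preimage of the corresponding set at any level $L$ containing $g$ and $h$, so it is compact and open. Each of the following assertions holds at every sufficiently large $L$, and hence holds as stated:

- for fixed $h$, the sets $V(g,h)$ partition $V\cap h^{-1}V$;
- for fixed $g$, they partition $\psi^{-1}(U\cap g^{-1}U)$;
- $g\psi(y)=\psi(hy)$ for all $y\in V(g,h)$;
- if $y\in V(g,h)$ and $hy\in V(g',h')$, then $y\in V(g'g,h'h)$.

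Therefore $(h,y)\mapsto(g,\psi(y))$, for $y\in V(g,h)$, is an isomorphism from $\Delta\ltimes V$ onto $\Gamma\ltimes U$. $\square$

## 7. Varieties

It remains to show that (6.3) applies to the systems of section (3), and that these systems determine their rings.

**7.1. Proposition.** *Let $R$ be a domain, not a field, which is finitely generated over an uncountable field $k$. Then $(\Gamma_R,\Omega_R)$ is locally dissipative.*

*Proof.* Fix a finite presentation of $R$ over $k$. Let $k_0\subseteq k$ be any countably infinite subfield containing its coefficients. The same presentation defines a $k_0$-algebra $R_0\subseteq R$, with $R=k\otimes_{k_0}R_0$. Let $K_0$ be the field of fractions of $R_0$.

Put $\Gamma_0=\Gamma_{R_0}$. Let $\mathcal U_0$ be the ring generated by the sets $a+IR$, where $a+I$ is a coset for $R_0$. As $k_0$ varies, these parts form a family which is closed under unions of increasing sequences. Every part is contained in one of them, since countably many elements and ideals are defined over a countable field. We check the three conditions of (5.2).

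By Noether normalization, $R_0$ is finite over a polynomial ring $k_0[t_1,\dots,t_n]$. Then $R$ is finite over $k[t_1,\dots,t_n]$, and $n\ge1$ because $R$ is not a field.

**(i)** The set $a+IR$ is obtained from the $k_0$-affine space $a+I$ by extension of scalars. This operation preserves intersections, and $(a+IR)\cap K_0=a+I$. Since basic sets for $R_0$ are nonempty, $U\mapsto U\cap K_0$ is an isomorphism from $\mathcal U_0$ onto $\mathcal U_{R_0}$. So $(\Gamma_0,\Omega_0)$ is the system of $R_0$, and (3.2) applies.

**(ii)** Choose $\lambda_1,\dots,\lambda_n\in k$ algebraically independent over $k_0$, and a maximal ideal $\mathfrak m$ of $R$ containing all $t_i-\lambda_i$. The prime $\mathfrak m\cap R_0$ lies over the zero ideal of $k_0[t_1,\dots,t_n]$, so it is zero. Hence the countable field $K_0$ embeds in the uncountable field $R/\mathfrak m$. Pick $r\in R$ whose residue $\bar r$ is not in $K_0$, and put
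$$W=r+\mathfrak m .$$

Suppose that $g(z)=bz+a$ belongs to $\Gamma_0$ and that $gW$ meets $W$. Reducing in the local ring $R_{\mathfrak m}$ gives $(b-1)\bar r+a=0$. This forces $g=1$, so $W$ is wandering.

Every nonempty member of $\mathcal U_0$ inside $R$ contains a set $s+IR$, with $I$ a nonzero ideal of $R_0$. Since $IR+\mathfrak m=R$, this set meets $W$. So the compact set $\rho(W)$ is dense in the compact open set $\rho(R)$, and the two are equal. The $\Gamma_0$-translates of $W$ are wandering, and their images cover $\Omega_0$.

**(iii)** After a translation by an element of $\Gamma_0$, we may assume that $N=C\setminus\bigcup C_i$ is a basic set, where $C=r+I\subseteq R$ is not wandering. Choose $r$ so that $g(r)\in C$ for some $g\in\Gamma_0\setminus\{1\}$. Clearing denominators in $g(z)-z$ gives a nonzero affine function
$$\ell(z)=pz+q,\qquad p,q\in R_0,$$
with $\ell(r)\in I$. Then $\ell(C)\subseteq I$. Pick a nonzero $f\in\ell(C)$.

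The ideal $fR$ contains a nonzero polynomial $F\in k[t_1,\dots,t_n]$. Choose $\mu\in k_0^n$ with $F(\mu)\ne0$, and let $J$ be the ideal of $R_0$ generated by the $t_i-\mu_i$. It is nonzero and proper, and $f$ is invertible modulo $JR$. As $f\in I$, the reduction map
$$C\to R/JR=k\otimes_{k_0}(R_0/J)$$
is onto. So $C'=C\cap(R_0+JR)$ is a $k_0$-affine space whose $k$-affine span is $C$.

The sets $C_i$ and $C\cap\ell^{-1}(JR)$ are proper $k$-affine subspaces of $C$, the last possibly empty. None of them contains $C'$, and $k_0$ is infinite. Hence some $z\in C'$ lies outside all of them.

For all but at most one $\lambda\in k_0$, the map $\mathrm{id}+\lambda\ell$ belongs to $\Gamma_0$. It sends $z$ to
$$z+\lambda\ell(z)\in C.$$
These points lie on a line through $z$, which meets each $C_i$ at most once. So all but finitely many of them are in $N$. They belong to $R_0+JR$ and are pairwise incongruent modulo $JR$. They therefore lie in pairwise disjoint members of $\mathcal U_0$, and have distinct images under $\rho$. $\square$

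**7.2. Proposition.** *Let $R$ and $R'$ be rings as in section (3). If their systems are equivalent, then $R\cong R'$.*

*Proof.* Let $\Phi:\Gamma_R\ltimes U\to\Gamma_{R'}\ltimes V$ be an isomorphism, inducing $\varphi:U\to V$ on units. After conjugating by an element of $\Gamma_R$, we may assume that $U$ contains the generic point $x=x_R$. Put $y=\varphi(x)$.

The stabilizer of $x$ consists of the maps $z\mapsto bz+a$ with $a\in R$ and $b$ a unit of $R$. Its translations form its commutator subgroup, because $k$ has an element other than $0$ and $1$. They also form a maximal abelian subgroup.

Now $\Phi$ carries the stabilizer of $x$ isomorphically onto that of $y$, where all commutators are translations. So it carries the translations fixing $x$ into the abelian group of translations fixing $y$, and by maximality onto it. Thus there is an additive bijection $\alpha:R\to T_y$ with
$$\Phi(\tau_s,x)=(\tau_{\alpha(s)},y),\qquad s\in R.$$

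Fix $f,t\in R$ with $f\neq0$. By continuity, $x$ has an open neighborhood $N\subseteq U$ such that
$$\Phi(\tau_s,x')=(\tau_{\alpha(s)},\varphi(x'))\qquad\text{for }x'\in N,\ s\in\{1,t,f,ft\}.\tag{7.2.1}$$

By (3.3), there is $x'\in N$ with $T_{\varphi(x')}=\alpha(1)R'$. By (7.2.1) we have $1\in T_{x'}$. Hence $t\in T_{x'}$, and so $\alpha(t)\in\alpha(1)R'$. Since $t$ is arbitrary and $T_y$ is an $R'$-module, $T_y=\alpha(1)R'$. Therefore
$$\sigma=\alpha(1)^{-1}\alpha$$
is an additive bijection from $R$ onto $R'$.

By (3.3) again, $N$ contains a point $x_{r+fR}$. This point is $gx$, where $g(z)=fz+r$. Write $\Phi(g,x)=(h,y)$, and let $b$ be the linear coefficient of $h$. Apply $\Phi$ to the identity
$$(g,x)\,(\tau_s,x)\,(g,x)^{-1}=(\tau_{fs},gx)$$
for $s=1$ and $s=t$. By (7.2.1) we get
$$\alpha(f)=b\,\alpha(1),\qquad\alpha(ft)=b\,\alpha(t).$$
So $\sigma(ft)=\sigma(f)\sigma(t)$, and $\sigma$ is an isomorphism of rings. $\square$

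**7.3. Theorem.** *Let $R$ and $R'$ be integral domains, neither of them a field, each finitely generated over some uncountable field. The following are equivalent:*

(i) *$R$ and $R'$ are isomorphic rings;*

(ii) *$\Lambda_R$ and $\Lambda_{R'}$ are isomorphic semigroupoids;*

(iii) *$\mathcal O(\Lambda_R)$ and $\mathcal O(\Lambda_{R'})$ are \*-isomorphic;*

(iv) *$\mathfrak A_{\mathcal I}[R]$ and $\mathfrak A_{\mathcal I}[R']$ are \*-isomorphic;*

(v) *$\mathcal O(\Lambda_R)$ and $\mathcal O(\Lambda_{R'})$ are Morita equivalent.*

*Proof.* The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(v) and (i)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(v) follows from (3.5).

Assume (v). By (3.5), the crossed products of the systems of $R$ and $R'$ are Morita equivalent. These systems are locally dissipative by (7.1), and hence equivalent by (6.3). Now (7.2) gives (i). $\square$

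**7.4. Corollary.**

(i) *Two irreducible complex affine varieties of positive dimension have Morita equivalent semigroupoid C\*-algebras if and only if one is isomorphic to a conjugate of the other by a field automorphism of $\mathbb C$.*

(ii) *Among coordinate rings $R$ of smooth irreducible affine curves over uncountable fields, the Morita class of the Cuntz–Li algebra $\mathfrak A[R]$ determines $R$. In particular, $\mathfrak A[k[t]]$ determines the uncountable field $k$.*

*Proof.* (i) A nonconstant regular function omits only finitely many values. So the constants are exactly those $f$ for which $f-n$ is zero or invertible for every integer $n$. Every isomorphism of coordinate rings therefore restricts to an automorphism of $\mathbb C$.

(ii) In a Dedekind domain every nonzero ideal has the form $I=R\cap(p/q)R$, with $p,q\in R$. Let $s_p$ and $s_q$ be the isometries of $\ell^2(R)$ given by multiplication by $p$ and $q$. Then the projection onto $\ell^2(I)$ is the range projection of $s_q^*s_p$. Hence $\mathfrak A_{\mathcal I}[R]=\mathfrak A[R]$. Finally, $k$ consists of zero and the units of $k[t]$. $\square$
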